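# A short construction of the front–bump solutions of $\Delta u-u+u^p=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santra and Wei constructed three-ended positive solutions of $\Delta u-u+u^p=0$ in the plane, made of a bent front and a half-line of bumps. We obtain them from two model linear problems, one interaction estimate and one application of the Schauder–Tychonoff theorem. The unknowns include the tensions between neighbouring pieces, and a momentum identity makes the solvability conditions telescope.

## 1. Introduction

Write $y=(x,z)$ and $e_1=(1,0)$, and consider
$$\Delta u-u+u^p=0,\qquad u>0\quad\text{in }\mathbb R^2. \tag{1}$$
Let $\omega(x)$ be the even decaying solution in one variable (the *front*), and $U(y)$ the radial decaying solution (the *bump*).

Dancer [D] found solutions $\omega_\delta$ near $\omega$ that are periodic in $z$. Malchiodi [M] constructed solutions with three half-lines of bumps, and Ao, Musso, Pacard and Wei [AMPW] treated networks of bumps. Del Pino, Kowalczyk, Pacard and Wei [DKPW] constructed solutions with several fronts.

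Santra and Wei [SW, Theorem 1.1] combined fronts and bumps. For $p>2$ and large $L$, their theorem gives a one-parameter family of three-ended solutions, even in $z$, of the form
$$u=\Big(\omega_\delta\big(x-f(z)-h_L(z),z\big)+\sum_{j\ge1}U(y-\xi_je_1)\Big)(1+o(1)),\qquad \xi_j=jL+O(1). \tag{2}$$
Here $\delta$ is small, $h_L$ is a small correction, and $f$ solves an ODE driven by
$$\Psi(\ell,z)=p\int_{\mathbb R}\omega^{p-1}(x)\,\omega'(x)\,U(x+\ell,z)\,dx .$$
I know of no other proof of their theorem. We give a short proof of the following quantitative version.

**Theorem 1.** *Let $p\ge2$. For every large $L$ and every $|t|\le e^{-L/4}$, equation (1) has a solution $u=u_{L,t}$ that is even in $z$. Distinct pairs $(L,t)$ give distinct solutions. There are an angle $a>0$ and numbers $\xi_j$ with the following properties, where all constants depend only on $p$.*

**(i) Positions.** *We have $\xi_j=jL+b+O(2^{-j}e^{-L/8})$ with $b=\frac12\log L+O(1)$, and*
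$$\|\omega'\|_2^2\tan a=(1+O(e^{-L/8}))\int_0^\infty\Psi(\xi_1,z)\,dz\asymp L^{-1/2}e^{-L}.$$

**(ii) Profile.** *Put $W_0=\omega(x+|z|\tan a)$ and $W=W_0+\sum_{j\ge1}U(\cdot-\xi_je_1)$. Let $\rho$ be the distance to the union of the curve $x=-|z|\tan a$ and the points $\xi_je_1$. Then $|u-W|\le Ce^{-L/4}$ on $\mathbb R^2$, and*
$$u=W\,(1+O(e^{-L/12}))\quad\text{on }\{\rho\le e^{L/3}\}.$$
*This last formula holds on all of $\mathbb R^2$ if $W_0$ is replaced by $(1-\Delta)^{-1}W_0^p$.*

**(iii) Three ends.** *We have $u\le Ce^{-9\rho/10}$. There are a Dancer solution $V^+$, moved rigidly so that its axis is $x=-z\tan a$, and a solution $P$ that is $L$-periodic in $x$ and decays in $z$, such that for some $\theta>0$*
$$|u(x,z)-V^+(x,|z|)|\le Ce^{-\theta|z|}\ \text{ on }\mathbb R^2,\qquad |u(x,z)-P(x-b,z)|\le C2^{-x/L}\ \text{ for }x\ge0 .$$

Section 6 deduces (2), including the bound on $h_L$ in [SW]. It also shows that two symbols in (2) must be read with care.

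- The $O(1)$ is bounded in $j$, but it cannot be uniform in $L$. The shift $\frac12\log L$ is forced.
- The $o(1)$ cannot be uniform on the whole plane when the front has nonzero slope. This is the reason for the form of (ii).

As in [SW], "family" means that there is a solution for each value of the parameter.

**What is new.** The proof in [SW] is an infinite-dimensional Lyapunov–Schmidt reduction in Fermi coordinates. It solves a background system and two projected problems by separate fixed point arguments, and tracks their Lipschitz dependence on the parameters. It then solves two nonlocal ODEs coupled to an infinite Toeplitz system. Three observations replace these steps.

1. We write $u=\sum u_j$ and give each piece its own equation. Only two linear operators are inverted, and neither depends on $L$.
2. We test the equation for $u_j$ against $\partial_xu_j$ itself. The self-interaction is then known exactly, so a crude bound $e^{-L/4}$ on the corrections suffices to balance forces of size about $e^{-L}$.
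3. We describe the angle and the gaps by tensions $T_j$. The balance conditions all read $T_j-T_{j+1}+r_j=0$, and they are solved by summation.

The case $p=2$ and the logarithmic shift come at no extra cost.

Several of the tools have precedents. Splitting the equation is in the spirit of the gluing method of [DKW]. Schauder's theorem is used for gluing in [Ka], and Dancer's parameters absorb the resonance in [DKPW]. Momentum identities are the balancing formulas of [KKS, G], and distances are recovered from forces in [AMPW]. No result of [SW] is used.

## 2. Ingredients

Put $F(v)=v_+^p$ and $S(u)=\Delta u-u+F(u)$. Since $p\ge2$, the derivative $F'$ is locally Lipschitz, and $F'(0)=0$. We write $G$ both for $(1-\Delta)^{-1}$ and for its positive kernel $K_0(|y|)/2\pi$. Throughout, $L$ is large, and error terms are uniform in the other parameters.

We use three classical facts.

**(A)** As $x\to\infty$, $\omega\sim ce^{-x}$ and $\omega'/\omega\to-1$. The operator $H=-\partial_x^2+1-F'(\omega)$ has simple eigenvalues $-\kappa^2<0$ and $0$, with eigenfunctions $Z=\omega^{(p+1)/2}$ and $\omega'$. The rest of its spectrum lies in $[\mu^2,\infty)$ for some $\mu>0$.

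**(B)** [GNN, Kw, NT] As $r=|y|\to\infty$, $U\sim c'r^{-1/2}e^{-r}$ and $U'/U\to-1$, hence $U''/U\to1$. The $L^2$ kernel of $1-\Delta-F'(U)$ is spanned by $\partial_xU$ and $\partial_zU$.

**(C)** [D; DKPW, §1] For small $\delta$ there are solutions $\omega_\delta$, even in $x$ and in $z$, with period $2\pi/\kappa_\delta$ in $z$. Both $\kappa_\delta$ and $\omega_\delta\in C^1_{\rm loc}$ depend continuously on $\delta$, with $\kappa_0=\kappa$, and
$$\omega_\delta=\omega+\delta Z\cos\kappa_\delta z+v_\delta,\qquad |v_\delta|+|\nabla v_\delta|\le o(\delta)e^{-|x|}.$$
The remainder $v_\delta$ is orthogonal to $Z\cos\kappa_\delta z$ over a period.

To obtain (C) in exactly this form, apply [CR, Theorem 1.7] at $\lambda=\kappa^2$ to $v_{xx}+\lambda v_{zz}-v+F(\omega+v)-F(\omega)$. Use functions that are even in both variables and $2\pi$-periodic in $z$, in the spaces $W^{2,4}\to L^4$ with weight $e^{9|x|/10}$. This gives the decay rate $9/10$. It follows that $(1-\Delta)v_\delta=o(\delta)e^{-3|x|/2}$, and convolution with $G$ gives the rate $1$.

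For $(t,s)=\delta(\cos\vartheta,\sin\vartheta)$ with $\delta\ge0$, put
$$D(x,z)=\omega_\delta(x,z-\vartheta/\kappa_\delta)=\omega+Z\,(t\cos\kappa_\delta z+s\sin\kappa_\delta z)+o(\delta)e^{-|x|}. \tag{3}$$
Let $M$ be the mean in $z$ of $\int(D_x^2-D_z^2)\,dx$. Then $M=\|\omega'\|_2^2+O(\delta)$.

**Tensions.** For $w=\omega$ or $w=U$, define
$$\tau_w(\ell)=-\int_{\mathbb R^2}U^p(y)\,\partial_xw(y+\ell e_1)\,dy .$$
By (A), (B) and dominated convergence,
$$\tau_w(\ell)\sim-\tau_w'(\ell)\sim w(\ell e_1)\int U^pe^{-x}\,dy\qquad(\ell\to\infty). \tag{4}$$
Since $(1-\Delta)\omega'=F'(\omega)\omega'$ and $(1-\Delta)U=U^p$, we also have
$$\tau_\omega(\ell)=-\int F'(\omega)\,\omega'\,U(\cdot-\ell e_1)=\int_{\mathbb R}\Psi(\ell,z)\,dz. \tag{5}$$

**Linear problems.** Fix $\sigma=9/10$ and $\theta=\min(\mu/2,1/20)$. Let $Y$ be the space of functions that are even in $z$ and satisfy
$$\|\psi\|=\|e^{\sigma|x|+\theta|z|}\psi\|_{L^\infty}<\infty .$$
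Since $\sigma+\theta<1$, we have $\|G\psi\|+\|\nabla G\psi\|\le C\|\psi\|$.

Fix a smooth nondecreasing function $\zeta$ with $\zeta(z)+\zeta(-z)=1$ and $\zeta=1$ on $[1,\infty)$. Put
$$q(z)=2\zeta''(z)\sin\kappa z+4\kappa\zeta'(z)\cos\kappa z .$$
Both $\zeta'$ and $q$ are even. An integration by parts gives $\int q\cos\kappa z\,dz=2\kappa$.

**Lemma 2.** *There are bounded linear maps $R:Y\to Y$ and $R_0:Y\to Y\times\mathbb R$ such that*

- *$\psi=Rg$ satisfies $\psi-F'(U)G\psi-g\in\mathbb R\,\partial_xU$;*
- *$(\psi,s)=R_0g$ satisfies $\psi-F'(\omega)G\psi-s\,q(z)Z(x)-g\in\mathbb R\,\zeta'(z)\omega'(x)$.*

*The map $R$ preserves evenness in $x$. Both maps preserve a.e. convergence of bounded sequences.*

*Proof.* For $R$, subtract from $g$ its $L^2$ projection on $\partial_xU$, and call the result $\bar g$. By (B) and evenness in $z$, the equation $(1-\Delta-F'(U))\varphi=\bar g$ has a unique $H^2$ solution orthogonal to the kernel. It satisfies $\|\varphi\|_\infty\le C\|g\|_{L^2}$. Take $\psi=\bar g+F'(U)\varphi\in Y$, so that $G\psi=\varphi$.

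For $R_0$, choose $s$ and $\lambda$ so that $\bar g=g+sqZ+\lambda\zeta'\omega'$ is orthogonal on $\mathbb R^2$ to $Z\cos\kappa z$ and to $\omega'$. Decompose $\bar g=c_1(z)Z+c_2(z)\omega'+g^\perp$ orthogonally in $L^2(dx)$. On $\{Z,\omega'\}^\perp$ let $A=H^{1/2}\ge\mu$. Then
$$\varphi=Z\!\int_z^\infty\!\frac{\sin\kappa(z-z')}{\kappa}c_1(z')\,dz'+\omega'\!\int_z^\infty\!(z-z')c_2(z')\,dz'+\frac12\int_{\mathbb R}\!A^{-1}e^{-|z-z'|A}g^\perp(z')\,dz'$$
solves $(H-\partial_z^2)\varphi=\bar g$. By evenness and orthogonality, the first two integrals vanish when taken over all of $\mathbb R$. Hence $\varphi$ is even in $z$. Since $\theta<\mu$ and $A^{-1}$ maps $L^2$ into $H^1\subset L^\infty$, we get $|\varphi|\le C\|g\|e^{-\theta|z|}$. Take $\psi=\bar g+F'(\omega)\varphi\in Y$.

The last assertion follows by dominated convergence. ∎

## 3. The pieces

Put $\varepsilon=e^{-L/4}$ and $T=\tau_U(L)\asymp L^{-1/2}e^{-L}$, and fix $|t|\le\varepsilon$. The unknowns are real numbers $s,T_0,T_1,\dots$ and functions $\psi_*,\psi_0,\psi_1,\ldots\in Y$, with $\psi_*$ even in $x$. They range over the convex set $K$ defined by
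$$|s|,\ \|\psi_0\|,\ \|\psi_*\|\le\varepsilon,\qquad \|\psi_j-\psi_*\|\le2^{-j}\varepsilon\ \ (j\ge1),\qquad |T_j-T|\le2^{-j}e^{-L/8}T\ \ (j\ge0).$$

A point of $K$ determines $D$ and $M$ through (3). It determines the geometry through
$$2M\sin a=T_0,\qquad \tau_\omega(\xi_1)=T_1,\qquad \tau_U(\xi_j-\xi_{j-1})=T_j\quad(j\ge2),$$
where the $\tau_w$ are inverted near infinity. By (4),
$$0<a\le e^{-L},\qquad \xi_1=L+\tfrac12\log L+O(1),\qquad \xi_j-\xi_{j-1}=L+O(2^{-j}e^{-L/8}). \tag{6}$$

### The bumps

For $j\ge1$ put $U_j=U(\cdot-\xi_je_1)$ and $u_j=(U+G\psi_j)(\cdot-\xi_je_1)$. The limiting bump is $Q=U+G\psi_*$. We have
$$S(U+G\psi)=-\psi+F'(U)G\psi+N(\psi), \tag{7}$$
where $N(\psi)=F(U+G\psi)-F(U)-F'(U)G\psi$. On the unit ball of $Y$,
$$\|N(\psi)-N(\bar\psi)\|\le C(\|\psi\|+\|\bar\psi\|)\|\psi-\bar\psi\|.$$

### The front

Let $\Phi(x,z)=(x+|z|\tan a,z)$, and put
$$V^\pm=D(x\cos a\pm z\sin a,\ \pm z\cos a-x\sin a),$$
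$$V=\zeta(z)V^++\zeta(-z)V^-,\qquad u_0=V+G(\psi_0\circ\Phi).$$
Then $u_0\circ\Phi^{-1}=V\circ\Phi^{-1}+G_a\psi_0$, where $G_a$ has kernel $G(\Phi^{-1}y-\Phi^{-1}y')$.

The map $\Phi^{-1}$ changes $y-y'$ by at most $|y-y'|\tan a$, and $|\nabla G(y)|\le C|y|^{-1}e^{-0.99|y|}$. So the kernels of $G_a$ and $G$ differ by at most $Cae^{-0.98|y-y'|}$, and $\|G_a\psi-G\psi\|\le Ca\|\psi\|$.

Put $m=e^{-\sigma|x+|z|\tan a|}$, and note that $m\le e^{-\sigma x}$. The kernel bounds and (3) give
$$|u_0|+|\nabla u_0|\le Cm,\quad |V-\omega\circ\Phi|\le C\varepsilon m,\quad |u_0-V|+|\nabla(u_0-V)|\le C\varepsilon me^{-\theta|z|}, \tag{8}$$
$$|u_0-\omega|+|\partial_x(u_0-\omega)|\le C\varepsilon e^{-\sigma|x|}\qquad\text{for }|z|\le L/\theta. \tag{9}$$

The $V^\pm$ are exact solutions, so $S(V)$ vanishes for $|z|\ge1$. For $|z|\le1$,
$$S(V)=(\zeta''+2\zeta'\partial_z)(V^+-V^-)+O(|V^+-V^-|^2).$$
In this strip, (3) gives $V^+-V^-=2sZ\sin\kappa z+o(\varepsilon)e^{-\sigma|x|}$, together with first derivatives. Hence $\|S(V)\circ\Phi^{-1}-sqZ\|=o(\varepsilon)$. Since $S(u_0)=S(V)-\psi_0\circ\Phi+F(u_0)-F(V)$, we obtain
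$$S(u_0)\circ\Phi^{-1}=-\psi_0+F'(\omega)G\psi_0+sqZ+N_0,\qquad\|N_0\|=o(\varepsilon). \tag{10}$$

### Sharing the interaction

For $j\ge1$ put $\zeta_j=\zeta(x-\xi_j+L/2)$ and $\chi_j=\zeta_j-\zeta_{j+1}$. Put $\chi_0=1-\zeta_1$, so that the $\chi_j$ form a partition of unity. Define
$$u=\sum_{j\ge0}u_j,\qquad I=F(u)-\sum_{j\ge0}F(u_j).$$
Then $S(u)=\sum_j(S(u_j)+\chi_jI)$, so it suffices to solve
$$S(u_j)+\chi_jI=0\qquad(j\ge0). \tag{11}$$

The periodic counterparts are
$$P=\sum_{k\in\mathbb Z}Q(\cdot-kLe_1),\quad I_*=F(P)-\sum_{k\in\mathbb Z}F(Q(\cdot-kLe_1)),\quad \chi_*=\zeta(x+\tfrac L2)-\zeta(x-\tfrac L2).$$
All three are even in $x$. In the coordinates of each piece, the source terms are
$$g_0=(\chi_0I)\circ\Phi^{-1},\qquad g_j=(\chi_jI)(\cdot+\xi_je_1)\quad(j\ge1),\qquad g_*=\chi_*I_* .$$

### Momentum

For $v\in C^1\cap H^2_{\rm loc}$,
$$S(v)v_x=\partial_x\Big(\frac{v_x^2-v_z^2-v^2}2+\frac{v_+^{p+1}}{p+1}\Big)+\partial_z(v_xv_z).$$
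Thus $\int S(u_j)\partial_xu_j=0$ for $j\ge1$. For the front, evenness and (8) give
$$\int S(u_0)\partial_xu_0=2\lim_{z\to\infty}\int V^+_xV^+_z\,dx=2M\sin a=T_0.$$
To evaluate the limit, note that the integral is periodic in $z$, so its limit equals its mean. The integrand is $\sin a\cos a\,(D_x^2-D_z^2)+\cos2a\,D_xD_z$, and $D_xD_z$ is odd in its first argument. Changing variables from $x$ to that argument contributes the factor $1/\cos a$.

Put $U_0=\omega(x)$ and $U_{-1}=0$. For $j\ge0$ define
$$J_j=F'(U_j)(U_{j-1}+U_{j+1}),\qquad r_j=\int\big(\chi_jI\,\partial_xu_j-J_j\,\partial_xU_j\big).$$
For $j\ge1$, an integration by parts gives $\int J_j\partial_xU_j=T_j-T_{j+1}$. For $j=0$ this integral is $-T_1$, by (5). Therefore
$$\int\big(S(u_j)+\chi_jI\big)\partial_xu_j=T_j-T_{j+1}+r_j\qquad(j\ge0). \tag{12}$$

## 4. The interaction estimate

**Lemma 3.** *On $K$ we have*
$$\|g_0\|,\|g_*\|\le e^{-L/3},\qquad\|g_j-g_*\|\le2^{-j}e^{-L/3}\ \ (j\ge1),\qquad|r_j|\le2^{-j}e^{-8L/7}\ \ (j\ge0).$$

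*Proof.* For $v$ in a bounded subset of $\ell^1$, let $\mathcal I(v)=F(\sum v_l)-\sum F(v_l)$. Then $\partial_k\mathcal I=F'(\sum v_l)-F'(v_k)$. Hence, for bounded $w\in\mathbb R$,
$$|\partial_k\mathcal I|\le C\sum_{l\ne k}|v_l|,\qquad |\partial_k\mathcal I-F'(w)|\le C\Big(|v_j-w|+\sum_{l\ne j}|v_l|\Big)\quad(k\ne j). \tag{13}$$
We integrate these bounds along segments. We also use $\sigma/2>1/3$, $e^{-\sigma L/3}\le\varepsilon$ and $L^2\varepsilon e^{-\sigma L}=o(e^{-8L/7})$.

*Step 1: the front.* On the support of $\chi_0$ we have $x\le\xi_1-L/2+1$. There
$$\sum_{k\ge1}|u_k|\le Cn,\qquad n:=e^{\sigma(x-\xi_1)-\theta|z|}\le Ce^{-\sigma L/2-\theta|z|},$$
and $n\le Lm$ by (6). So (13) gives $|I|\le C(mn+n^2)\le CLmn$. It follows that $\|g_0\|\le CLe^{-\sigma L/2}$.

Both terms in the integrand of $r_0$ are bounded by $CLe^{-\sigma L}e^{-\sigma|x|-\theta|z|/2}$. The complement of the box $\{|x|\le L/3,\ |z|\le L/\theta\}$ therefore contributes $O(L\varepsilon e^{-\sigma L})$.

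In the box, $\chi_0=1$ and $n\le\varepsilon e^{-\sigma|x|}$. Use (9), and apply (13) with $w=\omega$ along the segment from $(u_0,0,0,\dots)$ to $(u_k)$. This gives
$$I=F'(\omega)\sum_{k\ge1}u_k+O(\varepsilon e^{-\sigma|x|}n)=J_0+O(\varepsilon e^{-\sigma L}).$$
Also $J_0=O(e^{-\sigma L})$ and $\partial_xu_0=\omega'+O(\varepsilon)$ there. Hence $|r_0|\le CL^2\varepsilon e^{-\sigma L}$.

*Step 2: comparison with the periodic chain.* Fix $j\ge1$ and put $X=x-\xi_j$. Set $u_k=0$ for $k<0$. We compare $u_k$ with
$$u_k^*=Q(X-(k-j)L,z),\qquad k\in\mathbb Z .$$
Let $U_k^*,I^*,\chi^*,J^*$ be the counterparts of $U_k,I,\chi_j,J_j$ for this periodic chain. In particular $U_j^*=U_j$ and $\chi^*I^*=g_*(X,z)$.

Both $\chi_j$ and $\chi^*$ are supported in the strip $|X|\le L/2+2$, and $|\chi_j-\chi^*|\le C2^{-j}$. Put $m_k=2^{|k-j|}e^{-\sigma|X-(k-j)L|}$. In the strip,
$$\sum_{k\ne j}m_k\le Ce^{-\sigma L}/m_j\le Cm_j, \tag{14}$$
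$$|u_k|+|u_k^*|+2^j|u_k-u_k^*|\le Cm_k. \tag{15}$$
For $k\ne0$, the bound (15) holds with an extra factor $e^{-\theta|z|}$.

To check (15) for $k\ge1$, note that $\|\psi_k-\psi_*\|\le2^{-k}\varepsilon$, and that the two centres differ by at most $2^{-\min(j,k)}\le2^{-j}2^{|k-j|}$. For $k\le0$, use $2^j\le2^{|k-j|}$, together with $|u_0|\le Ce^{-\sigma x}$ and $\xi_j\ge jL$.

Of two distinct indices, at least one is nonzero. So (13)–(15) give
$$|\chi^*I^*|+2^j|\chi_jI-\chi^*I^*|\le Ce^{-\theta|z|}\sum_{k\ne l}m_km_l\le Ce^{-\sigma L-\theta|z|} \tag{16}$$
in the strip. Multiplying by $e^{\sigma|X|+\theta|z|}$ proves the bounds on $g_*$ and $g_j-g_*$.

*Step 3: the force on a bump.* Put $\varphi_k=u_k-U_k$ and $\varphi_k^*=u_k^*-U_k^*$. By parity in $X$, both $\int\chi^*I^*\partial_xu_j^*$ and $\int J^*\partial_xU_j$ vanish. Therefore
$$r_j=\int E\,\partial_xU_j+\int\big(\chi_jI\,\partial_x\varphi_j-\chi^*I^*\partial_x\varphi_j^*\big),\qquad E=\chi_jI-\chi^*I^*-(J_j-J^*).$$
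The second integral is $O(2^{-j}\varepsilon e^{-\sigma L})$, by (16) and the definition of $K$.

By (6), $|J_j-J^*|\le C2^{-j}e^{-\sigma L}$ on $\mathbb R^2$, so $E$ obeys the same bound. The exterior of the disc $|y-\xi_je_1|\le L/3$ thus contributes $O(2^{-j}\varepsilon e^{-\sigma L})$ to the first integral.

In the disc, $\chi_j=\chi^*=1$, and
$$\sum_{k\ne j}m_k+|\varphi_j|+|\varphi_j^*|\le C\varepsilon m_j,\qquad |\varphi_k-\varphi_k^*|\le C2^{-j}\varepsilon m_k\quad(|k-j|\le1).$$
For $k=0$ the last bound uses (9). Apply (13) with $w=U_j$ along the segment from $(u_k^*)$ to $(u_k)$:
$$I-I^*=F'(U_j)\sum_{k\ne j}(u_k-u_k^*)+O\Big(2^{-j}\varepsilon m_j\sum_{k\ne j}m_k\Big)=J_j-J^*+O(2^{-j}\varepsilon e^{-\sigma L}).$$
The last equality uses (14), $F'(U_j)\le Cm_j$ and $m_j\sum_{|k-j|\ge2}m_k\le Ce^{-2\sigma L}$. Hence $|r_j|\le C2^{-j}\varepsilon e^{-\sigma L}$. ∎

## 5. Proof of Theorem 1

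### Existence

Define a map on $K$ by
$$(\hat\psi_0,\hat s)=R_0(N_0+g_0),\qquad \hat\psi_i=R(N(\psi_i)+g_i)\quad(i=*,1,2,\dots),\qquad \hat T_j=T-\sum_{k\ge j}r_k .$$
By (7), (10) and Lemmas 2 and 3,
$$|\hat s|+\|\hat\psi_0\|+\|\hat\psi_*\|+\sup_{j\ge1}2^j\|\hat\psi_j-\hat\psi_*\|=o(\varepsilon),\qquad 2^j|\hat T_j-T|\le2e^{-8L/7}=o(e^{-L/8}T).$$
Also $\hat\psi_*$ is even in $x$. So the map sends $K$ into itself.

Give each copy of $Y$ its weak-$*$ topology, and give $K$ the product topology. Then $K$ is compact, convex and metrizable.

Along a convergent sequence in $K$, the numbers $a$ and $\xi_j$ converge. The functions $u_j$ and $Q$ converge locally uniformly with their gradients, because the kernels defining them depend continuously in $L^1$ on the point and the parameters. Hence $N_0$, $N(\psi_i)$ and the $g_i$ converge pointwise and stay bounded in $Y$. Each $r_k$ converges by dominated convergence. By Lemmas 2 and 3 the map is continuous, so the Schauder–Tychonoff theorem gives a fixed point.

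At the fixed point, (7), (10) and Lemma 2 give
$$S(u_j)+\chi_jI=\lambda_j\Xi_j,\qquad \Xi_0=(\zeta'\omega')\circ\Phi,\quad \Xi_j=\partial_xU_j\ \ (j\ge1),$$
for some real numbers $\lambda_j$. Moreover $T_j-T_{j+1}+r_j=0$. By (12), $\lambda_j\int\Xi_j\partial_xu_j=0$. This integral is within $O(\varepsilon)$ of $\|\omega'\|_2^2$ or of $\|\partial_xU\|_2^2$, so $\lambda_j=0$.

Thus (11) holds and $S(u)=0$. Since $u$ is bounded and nonzero, $u=GF(u)>0$. By elliptic regularity it is a classical solution.

Likewise $S(Q)+g_*$ is a multiple of $\partial_xU$. It is even in $x$, so it vanishes. Summing its translates gives $S(P)=0$, and $P=GF(P)>0$.

### Positions and ends

Part (i) follows from (5), (6) and $T_0/T_1=1+O(e^{-L/8})$. The convergence to $V^+$ follows from (8) and $\sum_{k\ge1}|u_k|\le Ce^{-\theta|z|}$. Summing (15) gives $|u-P(\cdot-\xi_je_1)|\le C2^{-j}$ in the $j$th strip. With (i), this gives the convergence to $P(\cdot-be_1)$.

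The solution $u$ therefore determines the period $L$ and the periodic function $V^+$. By (C), $V^+$ determines $t$ as a Fourier coefficient. So the solutions are distinct.

### Profile

From (8), $|u-W|\le C\varepsilon$. The remaining estimates follow from this bound and the equation. We state the first step for a general curve, for use in Section 6.

**Lemma 4.** *Let $W_0=\omega(x-\beta(z))$, let $W_k=U(\cdot-\xi_ke_1)$ for $k\ge1$ with $\xi_{k+1}-\xi_k\ge1$, and let $W=\sum_{k\ge0}W_k$. Let $\rho$ be the distance to the union of the curve $x=\beta(z)$ and the points $\xi_ke_1$. Suppose that $u$ solves (1) and that $|u-W|+|W^p-\sum W_k^p|\le\eta$, with $\eta$ small. Then*
$$u\le Ce^{-\sigma\rho},\qquad \Big|u^p-\sum W_k^p\Big|\le C\eta^{1/3}e^{-6\rho/5}.$$

*Proof.* We have $W\le Ce^{-\sigma\rho}$ and $u^p\le Cu^2\le C\eta u+CW$. Since $\rho$ is 1-Lipschitz, $Ge^{-\sigma\rho}\le Ce^{-\sigma\rho}$. Iterating $u=Gu^p\le C\eta\,Gu+Ce^{-\sigma\rho}$ gives the first bound. The second follows from $|u^p-\sum W_k^p|\le C\min(\eta,e^{-2\sigma\rho})$. ∎

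By (13), the lemma applies to our solution with $\eta=C\varepsilon$. This completes (iii).

We next use the elementary convolution bound
$$(G+|\nabla G|)*e^{-6|\cdot|/5}\le CU\le C'G. \tag{17}$$
We have $e^{-6\rho/5}\le Ce^{-6|\cdot|/5}*1_{\{\rho\le1\}}$ and $1_{\{\rho\le1\}}\le C\sum W_k^p$. So (17) gives $Ge^{-6\rho/5}\le CG\sum W_k^p$. Applying $G$ to the second bound of Lemma 4 now yields
$$u=\Big(GW_0^p+\sum_{k\ge1}W_k\Big)(1+O(e^{-L/12}))\quad\text{on }\mathbb R^2 .$$

It remains to compare $GW_0^p$ with $W_0$. The function $w=\omega(x+\sqrt{1+z^2}\tan a)$ satisfies $w=W_0(1+O(a))$ and $(1-\Delta)w=W_0^p+O(a)W_0$. With $\nu=e^{-L/3}$, it follows that
$$|GW_0^p-W_0|\le Ca(W_0+GW_0)\le Ca\,\nu^{-2}e^{-(1-\nu)\rho}.$$
Here we used $W_0\le Ce^{-\rho}$ and $\int G(y)e^{(1-\nu)|y|}dy\le C\nu^{-2}$. On $\{\rho\le1/\nu\}$ we have $W\ge c\nu^{1/2}e^{-\rho}$. The error relative to $W$ is therefore at most $Ca\nu^{-5/2}\le Ce^{-L/6}$. This proves (ii). ∎

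## 6. The formulation of Santra and Wei

We follow the arXiv version of [SW]. There $f$ and $\alpha$ are given by
$$f''=\Psi(L\pm f,z),\qquad f(0)=f'(0)=0,\qquad\alpha=e^{-L/\sqrt2}, \tag{18}$$
where the sign depends on the orientation. The claim on $h_L$ is that its norm in $C^{2,\mu}_\theta\oplus\mathcal E$ is at most $C\alpha^{1+\gamma}$ for some $\gamma>0$.

The first summand is a weighted Hölder space. The second is the line spanned by a function $\Lambda$, and $c\Lambda$ has norm $|c|$. To obtain $\Lambda$, solve the linearized ODE on $z\ge0$ with initial data $(0,1)$, cut off near $0$, and extend evenly.

The introduction of [SW] also uses $\alpha$ for a much smaller number, of the order of the slope of $f$. At that precision the ODE must carry the true distance, sign and coefficient:
$$\|\omega'\|_2^2\,f''=-\Psi(\xi_1-f,z),\qquad f(0)=f'(0)=0,\qquad\alpha=\int_0^\infty\Psi(\xi_1,z)\,dz. \tag{19}$$

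**Corollary 5.** *With either (18) or (19), there is $h_L\in\mathcal E$ of norm at most $C\alpha^{10/9}$ for which the solutions of Theorem 1 have the form (2). The $o(1)$ is $O(e^{-L/12})$ on $\{\rho\le e^{L/3}\}$, and $\xi_j-jL$ is bounded in $j$.*

*Proof.* We have
$$|\Psi|+|\partial_\ell\Psi|\le Ce^{-\sqrt{\ell^2+z^2}}\le Ce^{-0.9\ell-0.4|z|}.$$
As long as $|f|\le|z|/10$, both $f''$ and the coefficient of the linearized ODE are therefore $O(e^{-0.9L-0.3|z|})$. By continuity this holds for all $z$. Integrating gives
$$f'=O(e^{-0.9L}),\qquad f=f'(\infty)|z|+O(e^{-0.9L}),\qquad\Lambda=c_L|z|+O(1),\quad c_L\to1 .$$

Take $h_L=-(\tan a+f'(\infty))\Lambda/c_L$. Then $f+h_L=-|z|\tan a+O(e^{-0.9L})$. By (C) and $|\omega'|\le\omega$,
$$\omega_\delta(x-f-h_L,z)=W_0\,(1+O(\varepsilon))\quad\text{on }\mathbb R^2 .$$
So (ii) gives (2).

In case (18), the norm of $h_L$ is $O(e^{-0.9L})=O(\alpha^{5/4})$. In case (19), $\|\omega'\|_2^2f'(\infty)=-\alpha+O(e^{-1.8L})$. By (i), the norm is then $O(e^{-L/8}\alpha)=O(\alpha^{10/9})$. ∎

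The rest of this section justifies the two cautions in the introduction. It is not needed for existence.

**The relative error.** Consider points at a fixed distance $d$ from the line $x=-z\tan a$, where $a\neq0$, and let $z\to\infty$. Since $u$ is bounded below near the line, $u=Gu^p$ gives $\liminf u\ge ce^{-d}$. On the other hand, $W\to\omega(d/\cos a)$. Letting $d\to\infty$ shows that $u/W$ is unbounded on $\mathbb R^2$.

**The logarithmic shift.** The next result rules out $\xi_j=jL+O(1)$ uniformly in $L$, whatever the construction.

**Proposition 6.** *Let $W$ be as in Lemma 4, with $|\beta(z)|\le L^{-2}(1+|z|)$ and $|\xi_j-jL|\le\log L$. Suppose that solutions $u$ of (1) satisfy $\sup|u-W|\to0$ as $L\to\infty$. Then*
$$\xi_1-(\xi_2-\xi_1)=\tfrac12\log L+O(1).$$

*Proof.* Lemma 4 applies with $\eta\to0$. Let $\rho_0$ be the distance to the curve, and put $\rho_k=|y-\xi_ke_1|$. Let $B=\{\rho_1<0.48L\}$ and $v=G(u^p1_B)$.

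On $B$ we have $\rho=\rho_1$. As in Lemma 4, $u^p1_B-W_1^p=o(1)e^{-6\rho_1/5}$ on $\mathbb R^2$. By (17), $\partial_xv=\partial_xW_1+o(1)W_1$.

The kernel $\partial_xG$ is odd, so $\int_Bu^p\partial_xv=0$ and
$$\int_{B^c}u^p\partial_xv=-\int_Bu^p\partial_xu=O\Big(\int_{\partial B}u^{p+1}\Big)=O(e^{-1.05L}).$$
By Lemma 4, the left side equals
$$\sum_{k\ge0}\int_{B^c}\Big(W_k^p\,\partial_xW_1+o(1)\,e^{-6\rho_k/5}\,W_1\Big).$$

The terms with $k=1$ and $k\ge3$ sum to $O(e^{-1.05L})$. With the same error, we may extend the other two integrals over $B$, and discard $|z|\ge2L$ when $k=0$. For $|z|\le2L$ we have $W_0=\omega(x)(1+o(1))$ and $\rho_0\ge0.99|x|-1$.

By (4) and (5), the term $k=0$ is then $(1+o(1))\tau_\omega(\xi_1)$, and the term $k=2$ is $-(1+o(1))\tau_U(\xi_2-\xi_1)$. Both are much larger than $e^{-1.05L}$ in absolute value. Hence $\omega(\xi_1)\sim U((\xi_2-\xi_1)e_1)$, and the claim follows from (A) and (B). ∎

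## References

- **[AMPW]** W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, *J. Funct. Anal.* 270 (2016); arXiv:1401.0271.
- **[CR]** M. Crandall, P. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.
- **[D]** E. N. Dancer, New solutions of equations on $\mathbb R^n$, *Ann. Scuola Norm. Sup. Pisa* (4) 30 (2001), 535–563.
- **[DKPW]** M. del Pino, M. Kowalczyk, F. Pacard, J. Wei, The Toda system and multiple-end solutions of autonomous planar elliptic problems, *Adv. Math.* 224 (2010), 1462–1516.
- **[DKW]** M. del Pino, M. Kowalczyk, J. Wei, Concentration on curves for nonlinear Schrödinger equations, *Comm. Pure Appl. Math.* 60 (2007), 113–146.
- **[G]** C. Gui, Hamiltonian identities for elliptic partial differential equations, *J. Funct. Anal.* 254 (2008), 904–933.
- **[GNN]** B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$, *Adv. Math. Suppl. Stud.* 7A (1981), 369–402.
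- **[Ka]** N. Kapouleas, Complete constant mean curvature surfaces in Euclidean three-space, *Ann. of Math.* 131 (1990), 239–330.
- **[KKS]** N. Korevaar, R. Kusner, B. Solomon, The structure of complete embedded surfaces with constant mean curvature, *J. Differential Geom.* 30 (1989), 465–503.
- **[Kw]** M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989), 243–266.
- **[M]** A. Malchiodi, Some new entire solutions of semilinear elliptic equations on $\mathbb R^n$, *Adv. Math.* 221 (2009), 1843–1909.
- **[NT]** W.-M. Ni, I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, *Duke Math. J.* 70 (1993), 247–281.
- **[SW]** S. Santra, J. Wei, New entire positive solution for the nonlinear Schrödinger equation: coexistence of fronts and bumps, *Amer. J. Math.* 135 (2013), 443–491; arXiv:1008.2248.
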